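# Optimal Quantum Algorithms for the Greeks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum algorithm for financial sensitivities described in the survey of Herman et al. computes $k$ Greeks to additive error $\epsilon$ with $\tilde O(\sqrt k/\epsilon)$ queries, under a strong smoothness assumption. We show that $\tilde O(1/\epsilon)$ payoff queries suffice for every bounded payoff when the parameters act on separate stages of the simulation. This covers the deltas of multi-asset options and the single-name sensitivities of credit tranches. For Greeks of any fixed order $q$, we prove that the query complexity is $\tilde\Theta(\min\{k^{(q-1)/2}/\epsilon,\ \epsilon^{-2+1/q}\})$. When only the price can be queried, we compute the gradient with $\tilde O(\sqrt k/\epsilon)$ queries on every Gevrey class, which closes a gap left by Cornelissen. We also obtain bounds that are tight up to logarithms for gradients of finitely smooth prices and, at high precision, for higher derivatives of Gevrey prices.

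## 1 Introduction

A derivative is hedged using the partial derivatives of its price with respect to market parameters, known as the *Greeks*. One portfolio can have thousands of them, so the cost of computing them depends on their number $k$ as well as on the error $\epsilon$. Quantum Monte Carlo integration (QMCI) gives one price with $O(1/\epsilon)$ queries. For $k$ Greeks, the survey of Herman et al. [1] records a cost of order $\sqrt k/\epsilon$, valid for sufficiently smooth prices. This is the result we improve.

That bound has two weaknesses. First, the classical likelihood-ratio method [6] reuses each sample path for every Greek and needs only $O(\epsilon^{-2}\log k)$ paths when its weights are bounded. Against this method, the quantum advantage disappears once $k\ge\epsilon^{-2}$. Second, the smoothness assumption is stronger than real analyticity and is hard to check for an actual contract. We address both weaknesses and prove matching lower bounds.

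The article has two parts. The first states the problems and results (Section 2) and collects standard tools (Section 3). The second gives the algorithms, lower bounds and financial applications, for access to the payoff (Section 4) and for access to the price alone (Section 5).

### Overview of Earlier Work

Stamatopoulos et al. [2] compute Greeks with Jordan's gradient algorithm [3], in the form given by Gilyén, Arunachalam and Wiebe (GAW) [4]. The bound $\tilde O(\sqrt k/\epsilon)$ holds when partial derivatives of order $m$ grow at most like $(m!)^{1/2}$. GAW also obtain $\tilde O(d/\epsilon)$ for polynomials of degree $d$. The polynomial we differentiate can have degree $k$.

Cornelissen [5] treats growth $(m!)^\sigma$. For $1/2<\sigma\le1$ he proves the upper bound $\tilde O(k^\sigma/\epsilon)$, against the lower bound $\Omega(\sqrt k/\epsilon)$. For analytic functions ($\sigma=1$), this is no better than treating the coordinates one at a time. We show that the lower bound is the correct rate.

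An et al. [7] apply QMCI to a Greek written as a weighted expectation. The multivariate mean estimator of Cornelissen, Hamoudi and Jerbi [8] handles $D$ such expectations with bounded weights using $\tilde O(\sqrt D/\epsilon)$ queries. Together with classical sampling, this is the best earlier bound we know for the setting of Section 4. Krivcenko, Nguyen and de Wolf [12] give faster learning algorithms for the special case of linear threshold functions.

Zhang and Shao [9] estimate Hessians with $\tilde O(k^{3/2}/\epsilon)$ queries under a bound on directional derivatives, and prove a lower bound nearly linear in $k$. Their $\tilde O(1/\epsilon)$ gradient algorithm needs an oracle for complex arguments, which we do not use.

Several of our ingredients are borrowed. Isolating one degree by averaging Riesz products goes back to Pisier [13] and Méla [14]. Unbiased phase estimation with a random offset appears in [15]. Estimating a Hessian through gradient calls appears in [9]. Childs [10] and Augustino et al. [11] derive lower bounds from the rank of the frequencies in an algorithm's amplitudes. We use the volume of the set of frequencies, together with an uncertainty principle of Donoho–Stark type [16].

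## 2 The Greeks as a Query Problem

A *probability oracle* for a function $f$ with values in $[0,1]$ is a unitary satisfying
$$
|\omega\rangle|0\rangle\mapsto|\omega\rangle\Big(\sqrt{1-f(\omega)}\,|\psi^0_\omega\rangle|0\rangle+\sqrt{f(\omega)}\,|\psi^1_\omega\rangle|1\rangle\Big)
$$
for some unit vectors $\psi^0_\omega,\psi^1_\omega$. A *query* is one use of this unitary or its inverse, possibly controlled. An algorithm must work for every such oracle. On a continuous domain, it chooses the finite set of points on which the oracle acts, as in [4, 5].

All errors are additive and must hold for all requested Greeks at once. The success probability is $2/3$ unless stated otherwise, and $0<\epsilon,\delta\le1/2$. The order $q$ and the smoothness parameters are fixed constants. The notation $\tilde O,\tilde\Omega,\tilde\Theta$ hides powers of $\log(k/\epsilon)$, and $c_q$ denotes a sufficiently small positive constant.

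### 2.1 Access to the Payoff

Let $p$ be a known distribution on a finite set $\mathcal X$ of paths. The payoff $f:\mathcal X\to[0,1]$ is arbitrary and is given by a probability oracle. Known weights $h_1,\dots,h_k:\mathcal X\to[-1,1]$ form a *multiplicative system* if
$$
\mathbb E_p\prod_{j\in S}h_j=0\qquad\text{for every nonempty }S\subseteq[k].\tag{1}
$$
The *Greeks of order $q$* are the numbers
$$
g_S=\mathbb E_p\Big[f\prod_{j\in S}h_j\Big],\qquad |S|=q .
$$

The main example is a *staged model*, $p(\omega)=\prod_jp_j(\omega_j\mid\omega_{<j};\theta_j)$, with weights $h_j=\partial_{\theta_j}\log p_j$. We choose the units of $\theta_j$ so that $|h_j|\le1$, and we allow further stages without parameters. Each $h_j$ has mean zero given the earlier stages, which implies (1). Differentiating the product shows that $g_S$ is the mixed derivative of the price $\mathbb E_pf$ with respect to $(\theta_j)_{j\in S}$.

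Define
$$
Q_q(k,\epsilon)=\min\big\{k^{(q-1)/2}/\epsilon,\ \epsilon^{-2+1/q}\big\},\qquad L=\log\frac{k}{\epsilon\delta}.
$$

**Theorem 1.**

(a) *For every multiplicative system and every payoff, all Greeks of order $q$ can be estimated to error $\epsilon$, with probability $1-\delta$, using $O(Q_q(k,\epsilon)L^{q+3})$ queries. For $q=1$, $O(L^2/\epsilon)$ queries suffice.*

(b) *If $k\ge q$ and $\epsilon\le c_q$, then $\Omega(Q_q(k,\epsilon))$ queries are necessary when the weights are independent uniform signs.*

### 2.2 Access to the Price

Here the oracle encodes the price $V:\mathbb R^k\to[0,1]$ itself, as in [1, 2], and we want derivatives at $0$. Let $D_m(V)$ be the supremum of $|\partial_\alpha V(x)|$ over $x\in\mathbb R^k$ and $\alpha\in[k]^m$. We consider two classes:

- The Gevrey class $\mathcal G(\sigma)$ consists of the smooth $V$ with $D_m(V)\le(m!)^\sigma$ for all $m\ge1$.
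- The class $\mathcal C(m)$ consists of the $V\in C^m$ with $D_m(V)\le1$.

An extra factor $c^m$ in these bounds can be removed by rescaling $x$.

**Theorem 2.** *Let $\epsilon\le1/12$.*

(a) *For every $\sigma\ge0$, all partial derivatives of order $q$ of $V\in\mathcal G(\sigma)$ can be estimated to error $\epsilon$ with $\tilde O(k^{q-1/2}/\epsilon)$ queries. This is optimal up to logarithms if $q=1$, and also if $k\ge q$ and $\epsilon\le c_q/\sqrt k$.*

(b) *For every $m\ge2$, the query complexity of estimating the gradient on $\mathcal C(m)$ is $\tilde\Theta(\sqrt k\,\epsilon^{-m/(m-1)})$.*

Theorem 1 escapes the $\sqrt k$ lower bound of Theorem 2 because its algorithm changes the distribution from which the paths are drawn.

**Table 1.** Query bounds, with logarithmic factors omitted.

| Oracle | Task | Earlier bound | This work (tight) |
|---|---|---|---|
| Payoff | Order 1 | $\min\{\sqrt k/\epsilon,\ \epsilon^{-2}\}$ [6, 8] | $1/\epsilon$ |
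| Payoff | Order 2 | $\min\{k/\epsilon,\ \epsilon^{-2}\}$ [6, 8] | $\min\{\sqrt k/\epsilon,\ \epsilon^{-3/2}\}$ |
| Payoff | Order $q$ | $\min\{k^{q/2}/\epsilon,\ \epsilon^{-2}\}$ [6, 8] | $Q_q(k,\epsilon)$ |
| Price | Gradient on $\mathcal G(\sigma)$, $\frac12<\sigma\le1$ | $k^\sigma/\epsilon$ [5] | $\sqrt k/\epsilon$ |
| Price | Gradient on $\mathcal G(\sigma)$, $\sigma>1$ | $k/\epsilon$ (coordinatewise) | $\sqrt k/\epsilon$ |
| Price | Gradient on $\mathcal C(m)$ | $k\,\epsilon^{-m/(m-1)}$ (coordinatewise) | $\sqrt k\,\epsilon^{-m/(m-1)}$ |

## 3 Foundational Tools

### 3.1 Oracle Conversions

**Fact A** (block encoding and Hamiltonian simulation [4, 17]). Let $\Phi(z)=\sum_la_lF(x_l(z))$, with known maps $x_l$ and known real coefficients satisfying $\sum_l|a_l|\le\Lambda$. Given a probability oracle for $F$, the map $|z\rangle\mapsto e^{it\Phi(z)}|z\rangle$ can be implemented to error $\delta$ with $O(|t|\Lambda+\log(1/\delta))$ queries.

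**Fact B** [4]. If $V$ takes values in $[1/4,3/4]$, a probability oracle for $V$ can be implemented to error $\delta$ with $O(\log(1/\delta))$ controlled uses of $|x\rangle\mapsto e^{\pm iV(x)}|x\rangle$.

### 3.2 Numerical Differentiation

**Fact C** (M. Riesz; see [18, Ch. X]). For $l=1,\dots,2n$, set
$$
\gamma_l=\frac{(2l-1)\pi}{2n},\qquad\rho_l=\sin\gamma_l,\qquad w_l=\frac{(-1)^{l+1}}{4n\sin^2(\gamma_l/2)}.
$$
Then $\sum_l|w_l|=n$, and $\sum_lw_lP(\rho_l)=P'(0)$ for every polynomial $P$ of degree at most $n$. This is Riesz's interpolation formula applied to the trigonometric polynomial $P(\sin\gamma)$.

### 3.3 Probabilistic Estimates

**Fact D** (median of means). The mean of a random variable with variance at most $s^2$ can be estimated to error $a$, with probability $1-\delta$, from $O((1+s^2/a^2)\log(1/\delta))$ independent samples. The estimator needs only an upper bound on $s/a$.

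**Fact E** (hypercontractivity [19]). A polynomial $P$ of degree $d$ in independent uniform signs satisfies $\|P\|_{L^r}\le(r-1)^{d/2}\|P\|_{L^2}$ for $r\ge2$.

## 4 Greeks from a Payoff Oracle

We first construct an auxiliary price that is multilinear and has the Greeks as its coefficients. Its degree may be $k$, but in a random direction only logarithmically many degrees contribute. A short difference formula therefore isolates the degree we want, and Jordan's algorithm reads it out.

### 4.1 Tilting the Path Distribution

For $x\in[-1,1]^k$, consider the Riesz product
$$
p_x(\omega)=p(\omega)\prod_{j=1}^k\big(1+x_jh_j(\omega)\big).
$$
It is nonnegative, and it sums to one by (1). Hence
$$
F(x):=\mathbb E_{p_x}f=\sum_{S\subseteq[k]}g_S\prod_{j\in S}x_j
$$
takes values in $[0,1]$. Loading $p_x$, controlled on $x$, and making one payoff query gives a probability oracle for $F$. Parseval's identity on $\{\pm1\}^k$ gives
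$$
\sum_Sg_S^2\le1.\tag{2}
$$

In a staged model, $p_x$ is cheap to load. After loading stage $j$, set a flag qubit with probability $(1+x_jh_j)/4$. For every history, the total probability of the flag is exactly $1/4$. One round of amplitude amplification [20] therefore prepares the tilted stage exactly. Each stage needs three uses of its loader or the inverse, and a constant number of evaluations of its weight.

Let $T=\nabla^qF(0)$. The entry $T_{j_1\dots j_q}$ equals $g_{\{j_1,\dots,j_q\}}$ if the indices are distinct, and is zero otherwise. Thus $T$ is symmetric, its entries lie in $[-1,1]$, and $\|T\|_2^2\le q!$, where $\|\cdot\|_2$ is the entrywise Euclidean norm. We write $T(z_1,\dots,z_q)$ for the associated multilinear form.

### 4.2 Isolating One Degree

For $n\ge q$ and $z_1,\dots,z_q\in[-1,1]^k$, use the nodes and weights of Fact C to define
$$
\Phi(z_1,\dots,z_q)=(2q)^q\sum_{l_1,\dots,l_q}w_{l_1}\cdots w_{l_q}\,F\Big(\frac{\rho_{l_1}z_1+\dots+\rho_{l_q}z_q}{2q}\Big).\tag{3}
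$$
The absolute values of the coefficients sum to $(2qn)^q$.

**Lemma 3.** *If the $kq$ coordinates of $z_1,\dots,z_q$ are independent, have mean zero and lie in $[-1,1]$, then*
$$
\big\|\Phi(z_1,\dots,z_q)-T(z_1,\dots,z_q)\big\|_{L^2}\le(2qn)^q\,2^{-n}.
$$

*Proof.* Split $F=F_{\le n}+F_{>n}$ by degree. By Fact C, applied in each of the $q$ variables, the contribution of $F_{\le n}$ to (3) is
$$
(2q)^q\,\partial_{r_1}\cdots\partial_{r_q}F_{\le n}\Big(\frac{r_1z_1+\dots+r_qz_q}{2q}\Big)\Big|_{r=0}=T(z_1,\dots,z_q).
$$
Each argument $x$ of $F$ in (3) has independent, mean-zero coordinates bounded by $1/2$. Distinct multilinear monomials in $x$ are therefore orthogonal, and (2) gives
$$
\mathbb E\,F_{>n}(x)^2=\sum_{|S|>n}g_S^2\prod_{j\in S}\mathbb E\,x_j^2\le4^{-n}.
$$
The triangle inequality completes the proof. ∎

### 4.3 Quantum Readout and First-Order Greeks

For $J\subseteq[k]$ and $\eta\in(0,1]$, a *$(J,\eta)$-sample* is a random pair $(v,y)$ of the following form:

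- $v=(v_2,\dots,v_q)$ consists of vectors with independent uniform signs on $J$ and zeros elsewhere.
- $y=T(\cdot,v_2,\dots,v_q)+\xi\in\mathbb R^k$, where $\xi$ is independent of $v$ and has independent symmetric coordinates in $[-\eta,\eta]$.

**Lemma 4.** *A $(J,\eta)$-sample can be generated to total variation distance $\delta$ with $O(\eta^{-1}\log^{q+1}(2k/\eta\delta))$ queries.*

*Proof.* Let $\tau=\lceil4\pi/\eta\rceil$, and let $R$ be the least odd integer above $8\ln(4k/\delta)$. Put $A=\lceil\max\{k^{q-1},4kR/\delta\}\rceil$ and $G=A\tau$. Draw $v$ classically and run the following procedure $R$ times.

1. Prepare $k$ registers in uniform superposition over $l_j\in\{0,\dots,G-1\}$. They represent the point $z$ with $z_j=(2l_j+1-G)/G$.
2. Apply the phase $e^{i\tau\Phi(z,v)/2}$ using Fact A.
3. For each $j$, draw $\varphi_j$ uniformly from $[0,2\pi)$. Apply the phase $e^{-il_j\varphi_j}$ and the inverse Fourier transform to register $j$, and measure an outcome $o_j$.
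4. Reduce $\varphi_j+2\pi o_j/G$ modulo $2\pi$ into $[-\pi,\pi)$, and record $A$ times the result.

Output $v$ and the coordinatewise medians of the recorded values.

*The ideal procedure.* Suppose first that step 2 is exact and uses $T$ in place of $\Phi$. Put $u=T(\cdot,v)$. Up to a global phase, the state is then a product whose $j$th factor is $G^{-1/2}\sum_le^{ilu_j/A}|l\rangle$. Summing the geometric series shows that the angle in step 4 equals $u_j/A+\zeta$ modulo $2\pi$, where $\zeta$ has density
$$
\frac{\sin^2(G\zeta/2)}{2\pi G\sin^2(\zeta/2)}\le\frac{\pi}{2G\zeta^2},\qquad|\zeta|\le\pi .
$$
This density is symmetric and does not depend on $u$. The copies of $\zeta$ are independent across registers and runs, and $\Pr[|\zeta|>s]\le\pi/(Gs)$.

Since $|u_j|\le k^{q-1}\le A$, reduction modulo $2\pi$ changes $u_j/A+\zeta$ only if $|\zeta|>2$. The probability that this happens in any register of any run is at most $kR/A\le\delta/4$. Otherwise the recorded values are $u_j+A\zeta$.

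We have $\Pr[A|\zeta|>\eta]\le1/4$. By Hoeffding's inequality, the median of $R$ copies of $A\zeta$ leaves $[-\eta,\eta]$ with probability at most $e^{-R/8}\le\delta/(4k)$. Let $\xi_j$ be this median, replaced by zero when it leaves the interval. Then $\xi$ has the required properties, and the output equals $u+\xi$ except with probability $\delta/2$.

*The actual procedure.* For fixed $v$, using $\Phi$ in place of $T$ moves the state by at most $\frac\tau2(\mathbb E_z|\Phi-T|^2)^{1/2}$. By Lemma 3, the average of this over $v$ is at most $\tau(2qn)^q2^{-n}$. This is below $\delta/(4R)$ for some $n=O(\log(\tau R/\delta))$. We also apply Fact A with error $\delta/(4R)$. Over the $R$ runs, these two changes add at most $\delta/2$ to the total variation distance. The number of queries is $O(R\tau n^q)$. ∎

For $q=1$ the tuple $v$ is empty, and $y$ estimates every first-order Greek to error $\eta$. Taking $\eta=\epsilon$ proves Theorem 1(a) in this case.

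### 4.4 Higher-Order Greeks

Let $q\ge2$, and set
$$
K=\min\{k,\epsilon^{-2/q}\},\qquad\eta=\epsilon K^{(q-1)/2}\in[\epsilon,1].
$$
Write $T_j$ for the slice of $T$ with first index $j$. For $\beta=(\beta_2,\dots,\beta_q)\in J^{q-1}$, put $v_\beta=\prod_i(v_i)_{\beta_i}$. These random variables are orthonormal and take values $\pm1$, and
$$
y_j=\sum_{\beta\in J^{q-1}}T_{j\beta}\,v_\beta+\xi_j .
$$

*Proof of Theorem 1(a).* We describe the algorithm with exact samples. Every step uses fresh samples, Fact D and a union bound over the entries.

*Step 1: find the heavy slices.* Take $J=[k]$. Then
$$
\|T_j\|_2^2\le\mathbb Ey_j^2\le\|T_j\|_2^2+\eta^2,
$$
and Fact E gives $\mathbb Ey_j^4=O((\|T_j\|_2^2+\eta^2)^2)$. Thus $O(L)$ samples estimate every $\mathbb Ey_j^2$ to error $\frac12(\|T_j\|_2^2+\eta^2)$. Let $H$ be the set of indices whose estimate exceeds $3\eta^2$. Then
$$
\|T_j\|_2^2>\eta^2\quad(j\in H),\qquad\|T_j\|_2^2\le7\eta^2\quad(j\notin H).
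$$
In particular, $|H|\le\min\{k,q!/\eta^2\}$. If $K<k$ then $\eta^2=1/K$, so $|H|\le q!\,K$ in all cases.

*Step 2: estimate the light slices.* Again take $J=[k]$. For $j\notin H$, the variable $y_jv_\beta$ has mean $T_{j\beta}$ and second moment at most $8\eta^2$. Hence $O(L\eta^2/\epsilon^2)=O(K^{q-1}L)$ samples estimate all these entries to error $\epsilon$. By symmetry, this covers every entry with at least one index outside $H$.

*Step 3: refine the heavy block.* Take $J=H$. Suppose $\hat T$ approximates $T$ on $H^q$ with entrywise error at most $a$, where $a\ge\epsilon$. Initially $\hat T=0$ and $a=1$. For $(j,\beta)\in H^q$, the variable
$$
\Big(y_j-\sum_{\beta'\in H^{q-1}}\hat T_{j\beta'}v_{\beta'}\Big)v_\beta
$$
has mean $(T-\hat T)_{j\beta}$. Its second moment is at most $|H|^{q-1}a^2+\eta^2=O(K^{q-1}a^2)$. So $O(K^{q-1}L)$ samples reduce the error to $a/2$, and $O(L)$ rounds reduce it to $\epsilon$.

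In total we use $N_s=O(K^{q-1}L^2)$ samples, with constants chosen so that the failure probability is at most $\delta/2$. Generate each sample by Lemma 4 to distance $\delta/(2N_s)$. The number of queries is
$$
O\big(K^{q-1}L^2\cdot\eta^{-1}L^{q+1}\big)=O\big(K^{(q-1)/2}\epsilon^{-1}L^{q+3}\big)=O\big(Q_q(k,\epsilon)L^{q+3}\big).\qquad∎
$$

### 4.5 Lower Bound

The following lemma is used for both theorems. Let $\kappa\ge1$ be an integer and $N=\kappa^q$, and identify $\mathbb R^N$ with $(\mathbb R^\kappa)^{\otimes q}$. Define
$$
\mathcal U=\{u_1\otimes\dots\otimes u_q:\|u_i\|_2\le1\},\qquad\|b\|_{\rm op}=\max_{u\in\mathcal U}\langle b,u\rangle .
$$
Call $b$ *regular* if $\|b\|_2\le10\sqrt N$ and $\|b\|_{\rm op}\le20q\sqrt\kappa$.

**Lemma 5.** *Let $\lambda>0$. Suppose an algorithm makes $M$ queries to $|u\rangle\mapsto e^{i\lambda\langle b,u\rangle}|u\rangle$, where $u$ ranges over a finite subset of $\mathcal U$. Suppose that for every regular $b$ it outputs $\hat b$ with $\|\hat b-b\|_2\le\sqrt N/20$, with probability at least $3/5$. Then*
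$$
M\ge\frac{\kappa^{q-1/2}}{2q\lambda}.
$$

Inverse and controlled queries are included, since $\mathcal U=-\mathcal U$ and $0\in\mathcal U$.

*Proof.* Let $\mathbb B$ be the Euclidean unit ball of $\mathbb R^N$.

*Mean width.* Let $w$ be the average of $\|\cdot\|_{\rm op}$ over the unit sphere. Let $\Gamma\in\mathbb R^N$ and $\Gamma_1,\dots,\Gamma_q\in\mathbb R^\kappa$ be independent standard Gaussian vectors. Compare the processes $\langle\Gamma,u_1\otimes\dots\otimes u_q\rangle$ and $\sum_i\langle\Gamma_i,u_i\rangle$, indexed by unit vectors $u_i$. The increments of the first have no larger variance, because $1-\prod_ia_i\le\sum_i(1-a_i)$ for $a_i\in[-1,1]$. The Sudakov–Fernique inequality [21] gives $\mathbb E\|\Gamma\|_{\rm op}\le q\sqrt\kappa$. Since $\mathbb E\|\Gamma\|_2\ge\sqrt N/2$, we obtain
$$
w\le2q\sqrt{\kappa/N}.\tag{4}
$$

*A band-limited prior.* Let $\hat\psi$ be the normalized first Dirichlet eigenfunction of $-\Delta$ on $\sqrt N\,\mathbb B$, extended by zero. It is radial. Its eigenvalue is at most $\pi^2N/4$, because the ball contains $[-1,1]^N$.

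Let $\psi$ be the inverse unitary Fourier transform of $\hat\psi$, and draw $b$ from the rotation-invariant density $|\psi|^2$. Plancherel's theorem and (4) give
$$
\mathbb E\|b\|_2^2=\|\nabla\hat\psi\|_{L^2}^2\le\frac{\pi^2N}4,\qquad\mathbb E\|b\|_{\rm op}=w\,\mathbb E\|b\|_2\le\pi q\sqrt\kappa .
$$
By Markov's inequality, $b$ is regular with probability at least $1-\pi^2/400-\pi/20>0.8$. The algorithm therefore succeeds with probability at least $0.48$ under this prior.

*The uncertainty principle.* Fix the best classical randomness and defer all measurements. Let $a_o(b)$ be the amplitude of the final basis state $o$, and let $\hat b_o$ be the corresponding output. Then $\sum_o|a_o(b)|^2=1$ for every $b\in\mathbb R^N$.

By induction on the queries, $a_o$ is a finite linear combination of exponentials $e^{i\langle b,\nu\rangle}$ with $\nu\in M\lambda\operatorname{conv}\mathcal U$. Hence the Fourier transform of $\psi a_o$ is supported in the convex body
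$$
P=\sqrt N\,\mathbb B+M\lambda\operatorname{conv}\mathcal U .
$$
Fourier inversion and the Cauchy–Schwarz inequality give
$$
|\psi(b)a_o(b)|^2\le(2\pi)^{-N}\operatorname{vol}(P)\,\|\psi a_o\|_{L^2}^2 .
$$
Integrate over the ball of radius $\sqrt N/20$ around $\hat b_o$, and sum over $o$. This shows that the success probability is at most
$$
(2\pi)^{-N}\operatorname{vol}(P)\operatorname{vol}\big(\tfrac{\sqrt N}{20}\mathbb B\big).\tag{5}
$$

*The volume.* Urysohn's inequality [21] bounds the volume of a convex body by that of a ball whose radius is the spherical average of the body's support function. For $P$, this radius is $\sqrt N+M\lambda w$. If $M<\kappa^{q-1/2}/(2q\lambda)$, it is at most $2\sqrt N$ by (4). Since $\operatorname{vol}(\sqrt N\,\mathbb B)\le(2\pi e)^{N/2}$, the bound (5) is then at most $(e/10)^N<0.48$, a contradiction. ∎

*Proof of Theorem 1(b).* Let $p$ be uniform on $\{\pm1\}^k$, with $h_j(\omega)=\omega_j$. Put
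$$
\kappa=\big\lfloor\min\{k/q,\ (c_q/\epsilon)^{2/q}\}\big\rfloor\ge1,
$$
so that $\epsilon^2N\le c_q^2$. Choose $q$ disjoint blocks $\omega^{(1)},\dots,\omega^{(q)}$ of $\kappa$ coordinates each, and define
$$
\vartheta_b(\omega)=80\epsilon\,\langle b,\omega^{(1)}\otimes\dots\otimes\omega^{(q)}\rangle,\qquad f_b=\frac{1+\sin\vartheta_b}2 .
$$
The rotation $\exp(-i(\pi/4+\vartheta_b/2)\mathsf Y)$ is a probability oracle for $f_b$. In the eigenbasis of the Pauli operator $\mathsf Y$, it takes one query of the kind in Lemma 5, with $\lambda=40\epsilon\sqrt N$.

Let $g\in\mathbb R^N$ list the Greeks of $f_b$ that have one index in each block. For regular $b$, Bessel's inequality and Fact E give
$$
\|g-40\epsilon b\|_2\le\tfrac12\|\sin\vartheta_b-\vartheta_b\|_{L^2}\le\tfrac1{12}\|\vartheta_b\|_{L^6}^3\le\tfrac{5^{3q/2}}{12}\big(800\epsilon\sqrt N\big)^3\le\epsilon\sqrt N,
$$
provided $c_q$ is small enough. If $\hat g$ estimates $g$ entrywise to error $\epsilon$, then $\hat g/(40\epsilon)$ is within $\sqrt N/20$ of $b$. Lemma 5 gives
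$$
M\ge\frac{\kappa^{(q-1)/2}}{80q\epsilon}=\Omega(Q_q(k,\epsilon)).\qquad∎
$$

### 4.6 Financial Applications

#### 4.6.1 Collateralized Debt Obligations

In the conditional independence model reviewed in [1], the default indicators $B_1,\dots,B_k$ are independent given a discretized systemic factor $Z$, with default probabilities $\pi_j(Z)$. Let $\theta_j$ shift the log-odds of default of name $j$. The corresponding weight is $h_j=B_j-\pi_j(Z)\in[-1,1]$, and the model is staged.

Theorem 1 therefore gives all $k$ single-name sensitivities of a normalized expected tranche loss with $\tilde O(1/\epsilon)$ queries. It gives all sensitivities to pairs of names with $\tilde O(\epsilon^{-3/2})$ queries. The same bounds hold for the loss probabilities that define value at risk, since the payoff may be an indicator.

#### 4.6.2 Multi-Asset Options

Gaussian weights are unbounded, and derivatives such as gamma repeat an index. Both cost only logarithmic factors.

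**Corollary 6.** *Let $V(\mu)=\mathbb Ef(\mu+sW,Y)$, where $s>0$, $W\sim\mathcal N(0,I_k)$, $Y$ is independent of $W$ with known law, and $f$ is measurable with values in $[0,1]$. Let $1\le r\le q$. The numbers $s^q\partial_\alpha V(\mu)$, for all $\alpha\in[k]^q$ with at most $r$ distinct entries, can be estimated to error $\epsilon$ with $\tilde O(Q_r(k,\epsilon))$ queries to $f$.*

*Proof.* Suppose $j$ occurs $m_j$ times in $\alpha$. Differentiating the Gaussian density gives
$$
s^q\partial_\alpha V(\mu)=\mathbb E\Big[f(\mu+sW,Y)\prod_{j:\,m_j>0}\mathrm{He}_{m_j}(W_j)\Big],\tag{6}
$$
where $\mathrm{He}_m$ is the probabilists' Hermite polynomial.

First we truncate. For $1\le m\le q$, set $\mathrm{He}_m$ to zero outside $[-B,B]$ and subtract the resulting mean. By Cauchy–Schwarz, this changes it by $O(e^{-B^2/4})$ in Gaussian $L^1$ norm. By independence, (6) changes by at most $\epsilon/3$ for a suitable $B=O(\sqrt{\log(1/\epsilon)})$. The new weights are bounded by $O(B^q)$.

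Next we make the sample space finite. Replace the law of each of $W_1,\dots,W_k,Y$ by the empirical law of $N_0$ independent draws. For any function bounded by one, the expectation under the product of these laws is unbiased, and changing one draw changes it by at most $2/N_0$. Its variance is thus $O(k/N_0)$ by the Efron–Stein inequality. Recenter the weights under the empirical laws. For a large enough $N_0$ that does not depend on $f$, every expectation (6) moves by at most a further $\epsilon/3$, with probability at least $0.99$. This uses no queries.

Finally, choose $m(j)\in[q]$ uniformly and independently for each $j$. Let $h_j$ be the modified $\mathrm{He}_{m(j)}(W_j)$, scaled into $[-1,1]$. These weights are independent and centered, so they satisfy (1). Apply Theorem 1(a) for orders $1,\dots,r$, with the error reduced by the polylogarithmic scaling factor. This estimates (6) for every $\alpha$ whose nonzero multiplicities agree with $m(\cdot)$.

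Each $\alpha$ agrees with probability at least $q^{-q}$, so $O(\log 2k)$ random choices cover all of them with probability $0.99$. Since $Q_r$ is nondecreasing in $r$, the bound follows. ∎

The case $r=q$ is tight in the range of Theorem 1(b). Indeed, evaluating $f_b$ on the signs of $W$ turns (6) into $(2/\pi)^{q/2}g_S$ for distinct indices.

Now consider $k$ correlated Black–Scholes assets with log-spot vector $\mu$ and nonsingular covariance rate $\Sigma$. Let the payoff be any function, with values in $[0,1]$, of the prices at monitoring dates $0<t_1<t_2<\cdots$. Take $s^2=t_1\lambda_{\min}(\Sigma)$. The first increment is $sW$ plus an independent Gaussian vector. We put that vector and all later increments into $Y$. In log-spot coordinates, Corollary 6 gives:

- all deltas with $\tilde O(1/(s\epsilon))$ queries;
- all diagonal gammas with $\tilde O(1/(s^2\epsilon))$ queries;
- all cross-gammas with $\tilde O(\min\{\sqrt k/(s^2\epsilon),\ (s^2\epsilon)^{-3/2}\})$ queries.

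Bounded digital, barrier and autocallable payoffs are covered without smoothing.

## 5 Greeks from a Price Oracle

We now treat the price itself as a payoff. Corollary 6 estimates the derivatives of its Gaussian averages, and we extrapolate these to zero variance.

### 5.1 Upper Bounds

Put $V_t(x)=\mathbb EV(x+\sqrt t\,W)$. The heat equation gives $\partial_t^nV_t=2^{-n}(\Delta^nV)_t$, and $\Delta^n$ is a sum of $k^n$ partial derivatives of order $2n$. Differentiation under the expectation is valid because a bounded function with bounded derivatives of some order also has bounded derivatives of all lower orders.

The Lagrange weights for extrapolating to $0$ from the nodes $t,4t,\dots,n^2t$ are
$$
a_l=\prod_{i\ne l}\frac{i^2}{i^2-l^2}=2(-1)^{l-1}\binom{2n}{n-l}\Big/\binom{2n}{n},\qquad|a_l|\le2 .
$$
Let $\mathcal E=V-\sum_{l=1}^na_lV_{l^2t}$. The interpolation remainder formula, applied in the time variable, gives
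$$
\|\partial_\alpha\mathcal E\|_\infty\le\frac{\prod_{l}l^2t}{n!}\Big(\frac k2\Big)^nD_{2n+|\alpha|}(V)=n!\Big(\frac{kt}2\Big)^nD_{2n+|\alpha|}(V).\tag{7}
$$

Suppose $t\le1$ and $|\partial_\alpha\mathcal E(0)|\le\epsilon/2$ for all $\alpha\in[k]^q$. It then suffices to estimate every $\partial_\alpha V_{l^2t}(0)$ to error $\epsilon/(4n)$. Apply Corollary 6 with $f=V$, $s=l\sqrt t$ and error $\epsilon t^{q/2}/(4n)$. Take medians to reduce each of the $n$ failure probabilities to $1/(3n)$. For the choices of $n$ and $t$ below, the total number of queries is
$$
\tilde O\Big(\frac{k^{(q-1)/2}}{\epsilon\,t^{q/2}}\Big).\tag{8}
$$

*Gevrey prices.* Take
$$
n=\max\{q,\lceil\log_2(2/\epsilon)\rceil\},\qquad t=\frac1{kn(3n)^{3\sigma}}.
$$
Since $n!\le n^n$ and $D_{2n+q}(V)\le(3n)^{3n\sigma}$, the bound (7) is at most $2^{-n}\le\epsilon/2$. The cost (8) is $\tilde O(k^{q-1/2}/\epsilon)$, as claimed in Theorem 2(a).

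*Finitely smooth prices.* Take $q=1$ and $n=\lfloor m/2\rfloor$. For odd $m$, (7) gives $\|\partial_j\mathcal E\|_\infty=O((kt)^{(m-1)/2})$ directly.

For even $m$, (7) gives $\|\mathcal E\|_\infty=O((kt)^{m/2})$, and the definition of $\mathcal E$ gives $\|\partial_j^m\mathcal E\|_\infty\le2n+1$. The Landau–Kolmogorov inequality on lines parallel to the $j$th axis yields
$$
\|\partial_j\mathcal E\|_\infty\le C_m\|\mathcal E\|_\infty^{1-1/m}\|\partial_j^m\mathcal E\|_\infty^{1/m}=O\big((kt)^{(m-1)/2}\big).
$$
In both cases, take $t$ to be a small constant times $\epsilon^{2/(m-1)}/k$. The cost (8) is $\tilde O(\sqrt k\,\epsilon^{-m/(m-1)})$, as claimed in Theorem 2(b).

### 5.2 Lower Bounds

We build on Cornelissen's functions [5],
$$
\phi_j(x)=\sin x_j\prod_{i\ne j}\cos x_i .
$$
They are distinct coordinates of the unit vector $\bigotimes_i(\cos x_i,\sin x_i)$, and differentiating in $x_i$ shifts $x_i$ by $\pi/2$. Hence the vector $\phi=(\phi_j)_j$ and all its partial derivatives have Euclidean norm at most one. Also $\partial_i\phi_j(0)=\delta_{ij}$.

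*Gradients.* For $0<\ell\le1$, put $V^{(0)}=\frac12$ and
$$
V^{(j)}(x)=\tfrac12+3\epsilon\ell\,\phi_j(x/\ell)\in[\tfrac14,\tfrac34],\qquad j\in[k].
$$
These functions lie in $\mathcal G(0)$ when $\ell=1$, and in $\mathcal C(m)$ when $\ell=(3\epsilon)^{1/(m-1)}$. A gradient estimate with error $\epsilon$ distinguishes each $V^{(j)}$ from $V^{(0)}$.

The hybrid bound of [4] states that distinguishing a phase oracle $e^{i\chi_0}$ from each of $e^{i\chi_1},\dots,e^{i\chi_k}$ takes at least
$$
\frac{\sqrt k}{3}\Big(\max_x\sum_j|\chi_j(x)-\chi_0(x)|^2\Big)^{-1/2}
$$
queries. The probability oracle $\exp(-i\,\mathsf Y\arcsin\sqrt V)$ is a phase oracle in the eigenbasis of $\mathsf Y$, and $\arcsin\sqrt{\cdot}$ is $2$-Lipschitz on $[\frac14,\frac34]$. We therefore need at least $\sqrt k/(18\epsilon\ell)$ queries. This proves the lower bound in Theorem 2(b), and recovers the known one for $q=1$ in Theorem 2(a).

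*Higher derivatives.* Let $\kappa=\lfloor k/q\rfloor$, and choose $q$ disjoint blocks $x^{(1)},\dots,x^{(q)}$ of $\kappa$ variables each. Define
$$
V^{(b)}(x)=\tfrac12+20\epsilon\,\big\langle b,\ \phi(x^{(1)})\otimes\dots\otimes\phi(x^{(q)})\big\rangle .
$$
The tensor product and all its partial derivatives lie in $\mathcal U$. For regular $b$ and $\epsilon\le c_q/\sqrt k$, the second term and all its partial derivatives are therefore bounded by $400q\epsilon\sqrt\kappa\le\frac14$. Thus $V^{(b)}\in\mathcal G(0)\subseteq\mathcal G(\sigma)$.

The derivatives at $0$ with one index in each block are the entries of $20\epsilon b$. Estimating them to error $\epsilon$ determines $b$ to within $\sqrt N/20$.

Suppose an algorithm does this with $M$ queries. By Fact B, each query can be simulated to error $1/(30M)$ with $O(\log 2M)$ queries of the kind in Lemma 5, with $\lambda=20\epsilon$. The success probability remains at least $3/5$. Hence
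$$
M\log 2M=\Omega(k^{q-1/2}/\epsilon),
$$
which completes the proof of Theorem 2. ∎

### 5.3 Financial Applications

Theorem 2 requires no staged structure, so it also applies to parameters such as correlations, which affect the whole simulation. Such parameters have a restricted range, and the price is usually smooth only near their current values.

For $\sigma\ge1$ and $q\le2$, it is enough that the oracle and the Gevrey bounds are available on $[-1,1]^k$. The function $\tilde V(x)=V(\sin x_1,\dots,\sin x_k)$ has the same gradient and Hessian at $0$ as $V$. Faà di Bruno's formula, summed over the set partitions $\Pi$ of $[m]$, gives
$$
D_m(\tilde V)\le\sum_\Pi(|\Pi|!)^\sigma\le(m!)^{\sigma-1}\sum_\Pi|\Pi|!\le2^m(m!)^\sigma .
$$
The last step uses that $[m]$ has at most $2^m\,m!$ ordered partitions. Thus $\tilde V(x/2)$ lies in $\mathcal G(\sigma)$. All first-order Greeks then cost $\tilde O(\sqrt k/\epsilon)$ price queries, and all second-order Greeks cost $\tilde O(k^{3/2}/\epsilon)$.

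## 6 Conclusion and Outlook

In staged models, all first-order Greeks together take the same number of payoff queries as one price, up to logarithmic factors. The quadratic advantage of QMCI therefore persists against the classical likelihood-ratio method when the number of Greeks is large. At order $q$, the optimal dimension-free exponent of $1/\epsilon$ is $2-1/q$. With access to the price alone, the dependence of gradient estimation on $k$ is $\sqrt k$ for every smoothness class considered here.

These are query bounds for bounded payoffs and additive error. We have not optimized the logarithmic factors or estimated hardware resources. For $q\ge2$, the lower bound in Theorem 2(a) requires $\epsilon=O(k^{-1/2})$, and we leave the optimal rate at coarser precision open.
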